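\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the continuity of Markov local times:\\ a proof by taking logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eisenbaum and Kaspi showed that a majorizing measure condition makes the local
times $L^x_t$ of a recurrent Borel right process jointly continuous, and they
obtained a modulus of continuity and a central limit theorem. We give a short
proof of these results. It rests on one observation: for every $q>0$, the field
$\sqrt q\,\ln(q+L^x_t)$ has sub-Gaussian increments in $x$, in the uniform norm
over the whole time axis. Neither a truncation nor an isomorphism theorem is
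needed.
\end{abstract}

\section{Introduction}

Let $X=(\Omega,\mathcal F,\mathcal F_t,X_t,\theta_t,P_x)$ be a Borel right
process on a Lusin space $E$, with an invariant reference measure $m$ and
potential densities $u^\alpha(x,y)$, $\alpha>0$. Suppose that each point $y$
carries a local time $L^y$, scaled so that
\begin{equation}\label{norm}
E_x\int_0^\infty e^{-\alpha t}\,dL^y_t=u^\alpha(x,y).
\end{equation}
Each $L^y$ is defined up to a null set that depends on $y$, and one asks when
these processes can be chosen to form a continuous function of $(y,t)$.

We first recall some of the history. Trotter \cite{Tr} answered the question for
Brownian motion, and Getoor and Kesten \cite{GK} gave criteria for general
processes. For L\'evy processes the exact condition is due to Barlow and Hawkes
\cite{B1,BH,B2}; see also Chapter~V of \cite{Be}. For strongly symmetric
processes it is due to Marcus and Rosen \cite{MR1}. In both cases it is the
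condition for a certain Gaussian process to be continuous. Eisenbaum and Kaspi
\cite{EK1} proved that a condition of this form is sufficient without symmetry
or translation invariance. Their theorem is the subject of this paper.

Two proofs of such a result are available. The one in \cite{EK1} follows Barlow
and Bertoin. It applies a chaining bound to the truncated local times
$q\wedge L^x_t$, and most of the effort goes into removing the truncation. The
first time at which some local time reaches $q$ is shown to be positive, by a
zero--one law, and to tend to infinity with $q$, by a second chaining estimate
and the Borel--Cantelli lemma. The truncation has to be dealt with again for the
central limit theorem. The second proof, by Marcus and Rosen \cite{MR2}, applies
chaining to the square root of a permanental process and transfers the result to
the local times by the isomorphism theorem of \cite{EK2}. It needs no dual
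process. On the other hand, it assumes a locally compact state space and
continuous potential densities, and it gives the modulus of continuity for
almost every $t$.

Our hypotheses are those of \cite{EK1}:
\begin{itemize}
\item[(A1)] Every point is regular for itself.
\item[(A2)] Any two points communicate.
\item[(A3)] $X$ is recurrent.
\item[(A4)] $X$ is in duality, relative to $m$, with a Borel right process
$\hat X$.
\end{itemize}
Put $T_x=\inf\{t>0:X_t=x\}$. By (A2) and (A3), these times are a.s.\ finite from
every starting point. Let $u_{T_c}(x,y)=E_xL^y_{T_c}$ be the potential density of
$X$ killed at $c$. Fix a state $0\in E$ and set
\begin{equation}\label{dist}
d^2(x,y)=u_{T_0}(x,x)-u_{T_0}(x,y)-u_{T_0}(y,x)+u_{T_0}(y,y).
\end{equation}
We check in Section~\ref{s2} that $d$ is a metric. Compact sets and closed balls
$B(z,v)$ always refer to $d$. The \emph{majorizing measure condition} asks that
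every compact $K\subset E$ carry a Borel probability measure $\mu$ such that
\begin{equation}\label{MM}
\eta_K(\delta):=\sup_{z\in K}\int_0^\delta\sqrt{\ln\frac1{\mu(B(z,v))}}\,dv
\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}
Throughout, $P$ denotes the completed law of $X$ with an arbitrary initial
distribution.

The main result is Theorem~1.1 of \cite{EK1}, here with an explicit constant.

\begin{thm}\label{t1}
Assume {\rm(A1)--(A4)} and the majorizing measure condition.
\begin{itemize}
\item[\rm(i)] The local times have a version, the same for all initial
distributions, that is continuous on $(E,d)\times[0,\infty)$.
\item[\rm(ii)] If $u^\alpha$ is jointly continuous in the original topology of
$E$ for some $\alpha>0$, this version is also jointly continuous in that
topology.
\item[\rm(iii)] For every compact $K$, almost surely, for all $t\ge0$,
\[
\limsup_{\delta\to0}\ \sup_{\substack{a,b\in K\\0<d(a,b)<\delta}}\ \sup_{s\le t}\
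\frac{|L^a_s-L^b_s|}{\eta_K(d(a,b))}\le48\Big(\sup_{x\in K}L^x_t\Big)^{1/2}.
\]
\end{itemize}
\end{thm}

The same estimate gives Theorems~1.2 and~1.3 of \cite{EK1}. Let
$\tau^a_s=\inf\{t:L^a_t>s\}$ and $Y_n(x)=(L^x_{\tau^0_n}-n)/\sqrt n$.

\begin{thm}\label{t2}
Under the hypotheses of Theorem~\ref{t1}, for every compact $K$, $Y_n$ converges
weakly in $C(K)$ to a centered Gaussian process $\phi$ with covariance
$u_{T_0}(x,y)+u_{T_0}(y,x)$.
\end{thm}

\begin{cor}\label{c3}
Assume {\rm(A1)--(A4)} and that $u^\alpha$ is jointly continuous. The majorizing
measure condition holds if and only if the local times are jointly continuous
and the conclusion of Theorem~\ref{t2} holds.
\end{cor}

Our proof replaces differences of local times by ratios. We show that for all
$q,v>0$,
\begin{equation}\label{key}
P\Big\{\sup_{t\ge0}\ \sqrt q\,\Big|\ln\frac{q+L^a_t}{q+L^b_t}\Big|>v\,d(a,b)\Big\}
\le2e^{-v^2}.
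\end{equation}
Unlike a truncation, the map $\ell\mapsto\ln(q+\ell)$ is a homeomorphism onto a
closed half-line, so whatever chaining proves about it can be read back as a
statement about $\ell$. Taking $q=1$ gives continuity, optimizing over $q$ gives
the modulus, and taking $q=n$ gives tightness in the central limit theorem.

\begin{remark}
What we add to the earlier work is the inequality \eqref{key} and this use of it.
The subordinator and the exponential martingale behind it are those of
\cite{Be} and of Lemma~3.1 in \cite{EK1}. There the martingale is stopped at a
finite level. We let it run forever, as in Lundberg's inequality for ruin
probabilities. The idea of chaining a concave function of the field appears in
\cite{MR2}, with the square root. For random walks on graphs, Kahn, Kim, Lov\'asz
and Vu \cite{KKLV} bound the ratio of two local times after a given number of
visits, and Croydon \cite{Cr} has a Gaussian bound, uniform in time, for the
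truncated local times. We do not address the conjecture in \cite{EK1} that joint
continuity alone implies \eqref{MM}.
\end{remark}

Section~\ref{s2} identifies the metric $d$ and the joint behavior of two local
times. Theorem~\ref{t1} is proved in Section~\ref{s3}, including the chaining
bound, and the central limit theorem in Section~\ref{s4}. No result of
\cite{EK1} or \cite{MR2} is assumed.

\section{Notation and preliminary lemmas}\label{s2}

We use the basic properties of local times and duality found in Chapters V and VI
of \cite{BG2}. The densities $u^\alpha$ are finite, positive and jointly Borel.
The process $L^x$ is continuous, increases only when $X$ is at $x$, and starts to
increase at once under $P_x$. Also, $X_{\tau^x_s}=x$ when $\tau^x_s<\infty$. The
strong Markov property of $X$ and of $\hat X$ gives
\begin{equation}\label{hit}
u^\alpha(x,y)=E_x[e^{-\alpha T_y}]\,u^\alpha(y,y),\qquad
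u^\alpha(x,y)=\hat E_y[e^{-\alpha T_x}]\,u^\alpha(x,x)\le u^\alpha(x,x).
\end{equation}

Put $h(x,y)=E_xL^x_{T_y}$. For $x\ne y$, the variable $L^x_{T_y}$ is positive and
finite under $P_x$, and it is memoryless by the strong Markov property at
$\tau^x_s$. It is therefore exponential, with mean $h(x,y)\in(0,\infty)$.

The three lemmas of this section collect facts that are also found in
\cite{EK1}, apart from the separability of $(E,d)$. We give direct proofs.

\begin{lemma}\label{lmetric}
For all $x,y\in E$, $d^2(x,y)=h(x,y)=h(y,x)$.
\end{lemma}

\begin{proof}
Define $d_c^2$ by \eqref{dist} with $0$ replaced by an arbitrary state $c$. Since
$d_y^2(x,y)=h(x,y)$ and $d_x^2(x,y)=h(y,x)$, it suffices to show that $d_c^2$
does not depend on $c$. Write $u=u^\alpha$. By the strong Markov property at
$T_c$ and \eqref{hit},
\[
u(x,y)-\frac{u(x,c)u(c,y)}{u(c,c)}=E_x\int_0^{T_c}e^{-\alpha t}\,dL^y_t ,
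\]
which increases to $u_{T_c}(x,y)\le h(y,c)<\infty$ as $\alpha\downarrow0$. Hence
$d_c^2(x,y)$ is the limit of
\[
u(x,x)-u(x,y)-u(y,x)+u(y,y)-\big[u(x,c)-u(y,c)\big]\,\frac{u(c,x)-u(c,y)}{u(c,c)} .
\]
The bracket stays bounded, because the strong Markov property at $T_x$ gives
$0\le u(c,c)-u(x,c)\le h(c,x)$, and likewise for $y$. The fraction tends to $0$,
because by \eqref{hit}
\[
1\ge\frac{u(c,x)}{u(c,c)}\ge E_c[e^{-\alpha T_x}]\,\frac{u(x,c)}{u(c,c)}
=E_c[e^{-\alpha T_x}]\,E_x[e^{-\alpha T_c}]\longrightarrow1,
\]
and likewise for $y$. So, for every $c$,
\begin{equation}\label{limit}
d_c^2(x,y)=\lim_{\alpha\to0}
\big(u^\alpha(x,x)-u^\alpha(x,y)-u^\alpha(y,x)+u^\alpha(y,y)\big).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lpoisson}
Let $a\ne b$ and $h=d^2(a,b)$. Under $P_a$, $S_s=L^b_{\tau^a_s}$ is a compound
Poisson process with rate $1/h$ and exponential jumps of mean $h$. In particular,
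$E_aS_s=s$ and
\[
E_ae^{-\lambda S_s}=\exp\Big(-\frac{\lambda s}{1+\lambda h}\Big),\qquad\lambda\ge0 .
\]
\end{lemma}

\begin{proof}
Cut the path into its successive passages from $a$ to $b$, from $b$ to $a$, and
so on. During the $i$th passage from $a$ to $b$, $L^a$ gains an amount $\xi_i$
and $L^b$ is constant. During the return, $L^b$ gains $\zeta_i$ and $L^a$ is
constant. By the strong Markov property and Lemma~\ref{lmetric}, all these gains
are independent and exponential with mean $h$. Finally,
$S_s=\sum_i\zeta_i1_{\{\xi_1+\dots+\xi_i\le s\}}$.
\end{proof}

\begin{lemma}\label{lcov}
Let $\tau=\tau^0_1$. Under $P_0$, the field $(L^x_\tau)_{x\in E}$ has mean $1$
and covariance $u_{T_0}(x,y)+u_{T_0}(y,x)$. Consequently, $(E,d)$ is a separable
metric space.
\end{lemma}

\begin{proof}
Lemma~\ref{lpoisson} gives $E_0L^x_{\tau^0_s}=s$, and hence
$E_xL^y_{\tau^0_s}=u_{T_0}(x,y)+s$. Now $L^x_\tau L^y_\tau=I(x,y)+I(y,x)$, where
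$I(x,y)=\int_0^\tau(L^y_\tau-L^y_t)\,dL^x_t$. Substituting $t=\tau^x_r$ and using
the strong Markov property at these times, we get
\[
E_0I(x,y)=E_0\int_0^\tau\big(u_{T_0}(x,y)+1-L^0_t\big)\,dL^x_t
=u_{T_0}(x,y)+\int_0^1E_0L^x_{\tau^0_s}\,ds=u_{T_0}(x,y)+\tfrac12 .
\]
This gives the covariance, and with it $E_0(L^x_\tau-L^y_\tau)^2=2d^2(x,y)$.
Since $d(x,y)>0$ for $x\ne y$, $(E,d)$ is isometric to a subset of $L^2(P_0)$.
That space is separable, because up to null sets $\mathcal F$ is generated by
the variables $X_r$ with $r$ rational.
\end{proof}

\section{Continuity under the majorizing measure condition}\label{s3}

For a function $f$ on $[0,\infty)$, write $\|f\|=\sup_{t\ge0}|f(t)|$. For $q>0$
and $a\in E$, define
\[
Z^q_a(t)=\sqrt q\,\ln(q+L^a_t).
\]
The following lemma is the inequality \eqref{key}.

\begin{lemma}\label{lkey}
For all $a,b\in E$ and $q,v>0$,
$\ P\{\|Z^q_a-Z^q_b\|>v\,d(a,b)\}\le2e^{-v^2}$.
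\end{lemma}

\begin{proof}
Let $a\ne b$, $h=d^2(a,b)$ and $r>1$. We claim that
\begin{equation}\label{ratio}
P\big\{q+L^a_t>r(q+L^b_t)\text{ for some }t\big\}
\le\exp\Big(-\frac{q(r-1)^2}{rh}\Big).
\end{equation}
Up to time $T_a$, $L^a$ vanishes and $L^b$ can only grow, so by the strong Markov
property we may take $P=P_a$. Put $\lambda=(r-1)/h$, so that $1+\lambda h=r$. By
Lemma~\ref{lpoisson},
\[
M_s=\exp\big(\lambda(s/r-S_s)\big),\qquad s\ge0,
\]
is a positive martingale with $M_0=1$. Suppose that $q+L^a_t>r(q+L^b_t)$. For $s$
slightly smaller than $L^a_t$ we have $\tau^a_s\le t$, so $S_s\le L^b_t$ and
$q+s>r(q+S_s)$. The last inequality says that $M_s>\exp(\lambda q(1-1/r))$, and
\eqref{ratio} follows from Doob's maximal inequality.

Now take $\ln r=v\sqrt{h/q}$. Since
$(r-1)^2/r=4\sinh^2(\frac12\ln r)\ge(\ln r)^2$, the right side of \eqref{ratio}
is at most $e^{-v^2}$. Exchanging $a$ and $b$ gives the other half of the bound.
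\end{proof}

The next lemma is the classical averaging argument of Garsia, Rodemich and Rumsey
\cite{GRR}, in the form developed by Preston \cite{Pr} and Heinkel \cite{He}.
Note that $\eta_K$ is nondecreasing and subadditive, since the integrand in
\eqref{MM} is nonincreasing in $v$. Under \eqref{MM} it is therefore finite and
continuous, and all balls centered in $K$ have positive measure.

\begin{lemma}\label{lchain}
Let $K$ be compact, let $\mu$ satisfy \eqref{MM}, and let $q>0$. There is a
random variable $W_q\ge0$ with $Ee^{W_q^2}\le3$ such that, for each $a,b\in K$,
almost surely,
\begin{equation}\label{chain}
\|Z^q_a-Z^q_b\|\le24\big(\eta_K(d(a,b))+W_q\,d(a,b)\big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $q$. Integrating the bound of Lemma~\ref{lkey} gives
\begin{equation}\label{moments}
E\|Z_x-Z_y\|\le2d(x,y),\qquad E\exp\frac{\|Z_x-Z_y\|^2}{2d^2(x,y)}\le3,
\end{equation}
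where $0/0=0$. Take Borel maps $\pi_n:K\to K$ with finite range and
$d(x,\pi_nx)\le2^{-n}$. For each $x$, $\|Z_{\pi_nx}-Z_x\|\to0$ a.s. We replace
$Z_x$ by the uniform limit of $Z_{\pi_nx}$, and by $0$ where there is none. Then
$\|Z_x-Z_y\|$ is measurable in $(x,y,\omega)$, and we can define $W\ge0$ by
\[
e^{W^2}=\iint\exp\frac{\|Z_x-Z_y\|^2}{2d^2(x,y)}\,\mu(dx)\mu(dy).
\]
By \eqref{moments}, $Ee^{W^2}\le3$. Let $\rho(A,B)$ be the average of
$\|Z_x-Z_y\|$ over $A\times B$ with respect to $\mu\otimes\mu$. If $d\le R$ on
$A\times B$, Jensen's inequality gives
$\exp(\rho(A,B)^2/2R^2)\le e^{W^2}/(\mu(A)\mu(B))$, and so
\begin{equation}\label{jensen}
\rho(A,B)\le2R\Big(W+\sqrt{\ln\frac1{\mu(A)\wedge\mu(B)}}\,\Big).
\end{equation}
Fix $a\ne b$. Put $r_k=2^{-k}d(a,b)$, $A_k=K\cap B(a,r_k)$, $B_k=K\cap B(b,r_k)$
and
\[
g(v)=2W+\sqrt{\ln\frac1{\mu(B(a,v))}}+\sqrt{\ln\frac1{\mu(B(b,v))}} .
\]
By \eqref{moments}, the averages of $\|Z_a-Z_x\|$ over $x\in A_k$ and of
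$\|Z_b-Z_x\|$ over $x\in B_k$ have summable means, so they tend to $0$ a.s. We
average the triangle inequality along the chain
$a,A_k,\dots,A_0,B_0,\dots,B_k,b$ and let $k\to\infty$. Using \eqref{jensen} with
$R=3r_k$ for the terms of index $k\ge0$, and the monotonicity of $g$, we get
\begin{align*}
\|Z_a-Z_b\|&\le\rho(A_0,B_0)+\sum_{k\ge1}\big(\rho(A_{k-1},A_k)+\rho(B_{k-1},B_k)\big)\\
&\le6\sum_{k\ge0}r_kg(r_k)\le12\int_0^{d(a,b)}g(v)\,dv .
\end{align*}
This implies \eqref{chain}.
\end{proof}

It remains to pass from compact sets to $E$, a step that is left implicit in
\cite{EK1}. It is immediate if $(E,d)$ is locally compact. To cover the general
case we use three standard facts (see Chapter~8 of \cite{Co}):
\begin{itemize}
\item[(a)] An injective Borel map from a Lusin space into a Polish space has a
Borel image.
\item[(b)] If $S$ is Polish and $\Gamma\subset\Omega\times S$ is product
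measurable, then the projection of $\Gamma$ on the complete probability space
$\Omega$ is measurable. On this projection there is a measurable map $\xi$ into
$S$ with $(\omega,\xi(\omega))\in\Gamma$.
\item[(c)] A finite Borel measure on a Polish space is inner regular with respect
to compact sets.
\end{itemize}

\begin{lemma}\label{lglue}
Let $D$ be a countable dense subset of $(E,d)$, and write $Z=Z^1$. Suppose that,
for every compact $K$, the map $a\mapsto Z_a$ is a.s.\ uniformly continuous on
$K\cap D$ for $\|\cdot\|$. Then, almost surely, for every $x\in E$, $Z_a$
converges uniformly as $a\to x$ in $D$.
\end{lemma}

\begin{proof}
By \eqref{limit}, each function $d(\cdot,a)$ is Borel on $E$. By (a), $E$ is then
a Borel subset of its $d$-completion, which is Polish. Fix $\varepsilon>0$, and
call $(a,b)\in D^2$ a \emph{bad pair} if $\|Z_a-Z_b\|>\varepsilon$. Let $\Gamma$
be the set of $(\omega,x)\in\Omega\times E$ such that every ball around $x$
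contains a bad pair. It is product measurable. By the Cauchy criterion, it is
enough to show that its projection on $\Omega$ is null.

Suppose that it is not. Take $\xi$ as in (b) and, by (c), a compact
$K_0\subset E$ with $p=P\{\xi\in K_0\}>0$. On this event, for every $n$, the
countable set $\{a\in D:d(a,K_0)<1/n\}$ contains a bad pair with $d(a,b)<1/n$.
Some nonrandom finite subset $F_n$ of it therefore contains such a pair with
probability at least $p/2$. With probability at least $p/2$, this occurs for
infinitely many $n$. But $K=K_0\cup\bigcup_nF_n$ is compact, so this contradicts
the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Step 1. The continuous version.}
Take $q=1$ and let $D$ be countable and dense. By \eqref{chain} and \eqref{MM},
the hypothesis of Lemma~\ref{lglue} holds. Thus, almost surely,
\[
\tilde Z_x=\lim_{a\to x,\ a\in D}Z^1_a
\]
exists, uniformly in time, for all $x\in E$. As a limit along a dense set,
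$x\mapsto\tilde Z_x$ is continuous for $\|\cdot\|$. Each $\tilde Z_x$ is
continuous in $t$, so $\tilde Z$ is jointly continuous. By Lemma~\ref{lkey},
$\tilde Z_x=Z^1_x$ a.s.\ for each $x$. Hence $\exp(\tilde Z_x(t))-1$, set equal
to $0$ on the exceptional set, is a jointly continuous version of $L^x_t$. Its
definition does not involve the initial distribution. This proves (i), and from
now on $L$ denotes this version.

\smallskip
\emph{Step 2. The original topology.}
Suppose that $u^\alpha$ is jointly continuous, and let $b\to a$ in the original
topology. By \eqref{hit}, $E_ae^{-\alpha T_b}=u^\alpha(a,b)/u^\alpha(b,b)\to1$.
So $T_b$, and with it $L^a_{T_b}$, tends to $0$ in $P_a$-probability. Since
$L^a_{T_b}$ is exponential with mean $d^2(a,b)$, we get $d(a,b)\to0$. Thus (ii)
follows from (i).

\smallskip
\emph{Step 3. The modulus of continuity.}
There is nothing to prove if $K$ is finite. If $K$ is infinite, then for any $N$
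and all small $\delta$ there are $N$ disjoint balls of radius $\delta$ centered in
$K$. One of them has mass at most $1/N$, so $\eta_K(\delta)\ge\delta\sqrt{\ln N}$.
Hence $\delta/\eta_K(\delta)\to0$ as $\delta\to0$.

Almost surely, \eqref{chain} holds for all rational $q>0$ and all $a,b$ in a
countable dense subset of $K$. By continuity, it then holds for all $a,b\in K$.
Let $L^*_t=\sup_{x\in K}L^x_t$. For $s\le t$, the mean value theorem gives
\[
|L^a_s-L^b_s|\le\frac{q+L^*_t}{\sqrt q}\,\|Z^q_a-Z^q_b\|
\le24\,\frac{q+L^*_t}{\sqrt q}\,\big(\eta_K(d(a,b))+W_q\,d(a,b)\big).
\]
The upper limit in (iii) is therefore at most $24(q+L^*_t)/\sqrt q$, for all $t$
and all rational $q>0$. The infimum over $q$ is $48\sqrt{L^*_t}$.
\end{proof}

\begin{remark}
In the setting of (ii), local times are often defined as limits of
$\int_0^tf_{\varepsilon,a}(X_s)\,ds$, where the $f_{\varepsilon,a}$ are
probability densities with respect to $m$ whose supports shrink to $a$. This
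gives the version constructed above. Indeed, for each bounded Borel $f\ge0$, the
occupation formula \cite{BG1} states that almost surely
\[
\int_0^tf(X_s)\,ds=\int_Ef(x)L^x_t\,m(dx)\qquad\text{for all }t .
\]
Applied to the indicators of a countable generating algebra, it extends to all
Borel $f\ge0$ outside a single null set. There, by (ii),
$\int_0^tf_{\varepsilon,a}(X_s)\,ds\to L^a_t$ for all $a$ and $t$.
\end{remark}

\section{The central limit theorem}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t2}]
By the strong Markov property, $L^\cdot_{\tau^0_n}$ is the sum of
$L^\cdot_{T_0}$ and of $n$ independent copies of the field in Lemma~\ref{lcov}.
The classical central limit theorem therefore gives convergence of the
finite-dimensional distributions of $Y_n$ to those of $\phi$.

For tightness we may assume that $0\in K$. Since $L^0_{\tau^0_n}=n$,
\[
V_n(x):=Z^n_x(\tau^0_n)-Z^n_0(\tau^0_n)=\sqrt n\,\ln\frac{n+L^x_{\tau^0_n}}{2n}.
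\]
We have $V_n(0)=0$. By \eqref{chain} with $q=n$ and continuity, almost surely,
\[
|V_n(a)-V_n(b)|\le24\big(\eta_K(d(a,b))+W_n\,d(a,b)\big)\qquad\text{for all }a,b\in K,
\]
where $P\{W_n>w\}\le3e^{-w^2}$ for every $n$. By the Arzel\`a--Ascoli theorem,
$(V_n)$ is tight in $C(K)$. Finally, $Y_n=2\sqrt n\,(e^{V_n/\sqrt n}-1)$, so
$\sup_K|Y_n-2V_n|\to0$ in probability, and $(Y_n)$ is tight as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
Theorems~\ref{t1} and~\ref{t2} give one implication. For the other we argue as in
\cite{EK1}. If $Y_n$ converges weakly to $\phi$ in $C(K)$, then $\phi$ has
continuous paths on $K$, and its canonical metric is $\sqrt2\,d$. By Talagrand's
theorem (\cite{Ta}; see also Chapter~12 of \cite{LT}), if a centered Gaussian
process is continuous on a set that is compact for its canonical metric, that set
carries a probability measure satisfying \eqref{MM} for this metric. The factor
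$\sqrt2$ does not affect the condition.
\end{proof}

\end{document}
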